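\documentclass{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\E}{\mathbb E}
\newcommand{\Pro}{\mathbb P}
\newcommand{\rate}{\mathbb I}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\Cov}{\mathrm{Cov}}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\dint}{\,\textup{d}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tr}{tr}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{thmalpha}{Theorem}
\renewcommand{\thethmalpha}{\Alph{thmalpha}}

\begin{document}

\title[Sharp deviations for the Euclidean norm]{Sharp large and moderate deviations\\ for the norm of a log-concave random vector}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Asymptotic geometric analysis, KLS conjecture, large deviations principle, log-concave measures, moderate deviations, optimal transport, thin shell}
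\subjclass[2020]{Primary: 60F10, 52A23; Secondary: 60E15, 49Q22}

\begin{abstract}
Alonso-Guti\'errez, Prochno, and Th\"ale showed that the Kannan--Lov\'asz--Simonovits (KLS) conjecture, now a theorem, restricts the large deviations of the Euclidean norm of isotropic log-concave random vectors. We obtain the optimal restriction. (A) On every scale beyond that of the thin shell, independent exponential coordinates give the heaviest upper tail, up to a factor $1+o(1)$ in the exponent. In particular, in dimension $n$ the norm is sub-Gaussian up to deviations of order $n^{1/6}$, and the smallest rate function at speed $\sqrt n$ is $\sqrt{x^2-1}$. (B) For each distribution, a Pythagorean formula relates the quantiles of the norm to those of the one-dimensional marginals. (C) At every speed $o(n)$, this gives a necessary and sufficient condition for a large deviations principle and identifies the rate function.
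\end{abstract}

\maketitle

\section{Introduction and Results}

A basic question of asymptotic convex geometry is how unlikely it is for an isotropic log-concave random vector $X$ in $\R^n$ to lie far from the sphere of radius $\sqrt n$. For three decades the benchmark for this question was the Kannan--Lov\'asz--Simonovits (KLS) conjecture. It was settled in 2026, see Bizeul, Klartag, and Lehec \cite{BKL} and the references therein. Balasubramanian and Kasiviswanathan \cite{BK} obtain the value $C_0=25$ in the following statement, where $|\cdot|$ is the Euclidean norm.

\bigskip

\textbf{KLS Theorem.} \textit{There is an absolute constant $C_0$ such that, if $X$ is log-concave with $\Cov(X)\preceq K\,\Id$, then $\Var[f(X)]\le C_0K\,\E|\nabla f(X)|^2$ for all locally Lipschitz $f$.}

\bigskip

Earlier, Paouris \cite{Pa} had shown that $\Pro[|X|\ge t]\le e^{-ct}$ for $t\ge C\sqrt n$, and Gu\'edon and Milman \cite{GM} that
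\begin{equation}\label{eq:GM}
\Pro\big[\big||X|-\sqrt n\big|\ge t\sqrt n\big]\le Ce^{-c\sqrt n\min\{t,t^3\}},\qquad t\ge0.
\end{equation}
Klartag and Lehec \cite{KL} proved that $\Var|X|^2\le Cn$. Chen and Klartag \cite{CK} found the optimal constant $C=8$, and Letwin \cite{Le} treated all quadratic forms. For the lower tail, Brazitikos and Milman \cite{BM} deduced that $\Pro[|X|\le\sqrt n-t]\le\exp(-\frac{t^2}4(1+O(t/\sqrt n)))$, with the best constant $\frac14$. They tilt the distribution by $e^{-\lambda|x|^2}$, and the opposite tilt is not available. For the upper tail, the KLS theorem gives
\begin{equation}\label{eq:KLStail}
\Pro[|X|\ge\sqrt n+t]\le Ce^{-ct},\qquad t\ge0,
\end{equation}
and so does Zhang's recent comparison of weak and strong moments \cite{Zh}. We know of no general bound of better order.

Large deviations principles entered this area through the work of Gantert, Kim, and Ramanan \cite{GKR}; see \cite{Pr} for a survey. Random variables $X_n$ satisfy a large deviations principle (LDP) with speed $s_n\to\infty$ and rate function $\rate:\R\to[0,\infty]$ if $\rate$ has compact level sets and, for all Borel sets $A$,
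\[
-\inf_{A^\circ}\rate\le\liminf_{n\to\infty}s_n^{-1}\log\Pro[X_n\in A]\le\limsup_{n\to\infty}s_n^{-1}\log\Pro[X_n\in A]\le-\inf_{\overline A}\rate .
\]
Alonso-Guti\'errez, Prochno, and Th\"ale \cite[Theorem A]{APT} considered $X_n=|\xi_n|/\sqrt{k_n}$ for isotropic log-concave vectors $\xi_n$ in $\R^{k_n}$. They showed that the KLS conjecture excludes non-degenerate LDPs at speeds $o(\sqrt{k_n})$, and forces the rate function to grow at least linearly at speed $\sqrt{k_n}$. These qualitative conclusions also follow from \eqref{eq:GM}. What remains is to find the optimal restriction. At speed $\sqrt{k_n}$ and for $x>1$, the KLS theorem yields $\rate(x)\ge2(x-1)/\sqrt{C_0}$ by \cite{BL}. This is at best $x-1$, because the exponential distribution forces $C_0\ge4$. From \cite[Proposition 2.3]{Zh} one gets $\rate(x)\ge(\sqrt x-1)^2$.

Our main result gives the exact answer, and does so on all scales. For $u\ge0$ put
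\[
J_n(u):=\min_{0\le r\le\sqrt u}\Big\{r+\frac{(u-r^2)^2}{16n}\Big\}.
\]

\begin{thmalpha}[The optimal upper tail]\label{thm:A}\
\begin{itemize}
\item[(a)] For each $\eps\in(0,1)$ there is a constant $C_\eps$ such that, for all $n\in\N$, all isotropic log-concave $X$ in $\R^n$, and all $u\ge0$,
\[
\Pro\big[|X|^2\ge n+u\big]\le C_\eps\,e^{-(1-\eps)J_n(u)}.
\]
\item[(b)] Let $X=(E_1-1,\ldots,E_n-1)$ with independent standard exponential $E_i$. If $u_n/\sqrt n\to\infty$, then
\[
\log\Pro\big[|X|^2\ge n+u_n\big]=-(1+o(1))J_n(u_n).
\]
\end{itemize}
\end{thmalpha}

One has $J_n(u)=u^2/(16n)$ for $u\le6n^{2/3}$, and $J_n(u)=(1+o(1))\sqrt u$ as $u/n^{2/3}\to\infty$. Taking the supremum over all isotropic log-concave $X$ in $\R^n$, we thus find for $t=t_n\to\infty$ that
\[
-\log\sup_X\Pro[|X|\ge\sqrt n+t]=(1+o(1))\begin{cases}t^2/4&:t\le3n^{1/6}\\ \sqrt{2t\sqrt n+t^2}&:t/n^{1/6}\to\infty.\end{cases}
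\]
This improves the order of the exponent in \eqref{eq:KLStail} whenever $t\to\infty$ and $t=o(\sqrt n)$, and it gives the optimal constant everywhere.

The two terms in $J_n$ correspond to two ways of increasing the norm: a translation by $r$ in one direction, and a slight stretching in all directions. The next result shows that each individual distribution behaves in this way. For $p>0$ and unit vectors $\theta$, define quantiles by
\[
\Pro[|X|\ge R(p)]=e^{-p},\qquad\Pro[\langle X,\theta\rangle\ge\sigma_\theta(p)]=e^{-p},\qquad\sigma(p):=\max_{|\theta|=1}\sigma_\theta(p).
\]

\begin{thmalpha}[A Pythagorean formula for quantiles]\label{thm:B}
Let $X$ be isotropic and log-concave in $\R^n$. For all $p\ge2$ and $\eps\in(0,1)$,
\[
n+\sigma(p)^2-C(\sqrt{pn}+p)\le R(p)^2\le n+(1+\eps)\,\sigma(p)^2+C_\eps(\sqrt{pn}+p),
\]
where $C$ is absolute and $C_\eps$ depends only on $\eps$.
\end{thmalpha}

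In this notation, \cite[Theorem 1.1]{Zh} is the moment analogue of $R(p)\le\sqrt n+C\sigma(p)$. It holds for all norms, whereas Theorem \ref{thm:B} is Euclidean. In return, Theorem \ref{thm:B} is precise enough to determine rate functions. We call $\psi:[0,\infty)\to[0,\infty]$ a \emph{profile} if it is non-decreasing and left-continuous, with $\psi(0)=0$ and $\psi(r)\to\infty$ as $r\to\infty$. We then put
\[
\rate_\psi(x):=\begin{cases}\psi\big(\sqrt{x^2-1}\,\big)&:x\ge1\\+\infty&:\text{otherwise}.\end{cases}
\]
We write $\psi_n\Rightarrow\psi$ if $\psi_n(r)\to\psi(r)$ at each $r>0$ at which $\psi$ is continuous as a map into $[0,\infty]$.

\begin{thmalpha}[LDPs at sublinear speeds]\label{thm:C}
Let $\xi_n$ be isotropic and log-concave in $\R^{k_n}$, and let $s_n\to\infty$ with $s_n=o(k_n)$. Put $\kappa:=\limsup_{n\to\infty}\sqrt{k_n}/s_n\in[0,\infty]$ and
\[
\psi_n(r):=-\frac1{s_n}\log\max_{|\theta|=1}\Pro\big[\langle\xi_n,\theta\rangle\ge r\sqrt{k_n}\,\big].
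\]
\begin{itemize}
\item[(a)] The sequence $X_n=|\xi_n|/\sqrt{k_n}$ satisfies an LDP with speed $s_n$ if and only if $\psi_n\Rightarrow\psi$ for a profile $\psi$. The rate function is then $\rate_\psi$.
\item[(b)] In that case $\psi(r)/r$ is non-decreasing and at least $\kappa$. In particular, $\rate_\psi(x)\ge\kappa\sqrt{x^2-1}$ for $x>1$.
\item[(c)] Given $k_n$ and $s_n$, every convex profile with $\psi(r)\ge\kappa r$ for all $r>0$ arises from some sequence $\xi_n$.
\end{itemize}
\end{thmalpha}

The cases $\kappa=\infty$ and $0<\kappa<\infty$ contain the two parts of \cite[Theorem A]{APT}.

\begin{rmk}\rm
Some comments on scope and method are in order.
\begin{itemize}
\item[(a)] The smallest rate function at speed $\sqrt n$ is $\sqrt{x^2-1}$. The isotropic crosspolytope, singled out as critical in \cite{APT}, has rate function $\sqrt{2(x^2-1)}$. (The rescaling described there produces the factor $\sqrt2$, which is absent from the formula displayed in the 2020 preprint.)
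\item[(b)] Theorem \ref{thm:C} does not cover speeds of order $k_n$ or more, and it does not list the non-convex profiles that occur. However, any profile as in (b) satisfies $\widetilde\psi(r)\le\psi(r)\le\widetilde\psi(2r)$, where $\widetilde\psi(r)=\int_0^r\psi(t)t^{-1}\dint t$ is as in (c).
\item[(c)] Theorem \ref{thm:A}(b) is an instance of the classical theory of sums with stretched exponential tails \cite{Na}. For the other results we use three recent theorems: the KLS theorem and Lemmas \ref{lem:stein} and \ref{lem:guan}. The main new steps are Propositions \ref{prop:variance} and \ref{prop:translate}. The first combines the remainder term in transport proofs of entropy inequalities \cite{CE} with the $H^{-1}$ approach to the thin shell \cite{Kl}. The second conditions on a Gaussian observation that carries little information, a device from \cite{El,EM}. Its Step 3 is akin to the stability results of \cite{ELS}. Displacement convexity and an information budget are also combined, in a different way, in \cite{Zh}.
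\end{itemize}
\end{rmk}

\section{Preliminaries}

\subsection{Notation}
Isotropic means centered with covariance $\Id$. The constants $c,C>0$ are absolute, $C_\delta$ depends only on $\delta$, and their values may change. All measures on $\R^n$ are probability measures with finite second moment. We write $m(\nu)$ for the barycenter of $\nu$ and $v(\nu):=\tr\Cov(\nu)$. Relative entropy is denoted by $H(\nu|\mu)$ and the quadratic Wasserstein distance by $W(\nu,\mu)$. Let $d(\nu,\mu)$ be the Wasserstein distance between the centered translates of $\nu$ and $\mu$. It satisfies the triangle inequality, and
\[
W(\nu,\mu)^2=|m(\nu)-m(\mu)|^2+d(\nu,\mu)^2 .
\]
Further, $\gamma_s$ is the centered Gaussian measure with covariance $s\,\Id$, $G$ is a standard Gaussian vector, and $\|Y\|:=(\E|Y|^2)^{1/2}$. For $p>0$ we set
\[
\Delta(p):=\sqrt{pn}+p,\qquad\ell(p):=\log(e+n/p).
\]
Then $p\,\ell(p)\le\Delta(p)$ and, for any $M,\beta,\delta>0$,
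\begin{equation}\label{eq:log}
Mp\,\ell(p)^\beta\le\delta\sqrt{pn}+C_{M,\beta,\delta}\,p .
\end{equation}
Finally, the function $g(\lambda):=\lambda-\log(1+\lambda)$ satisfies
\begin{equation}\label{eq:g}
|\lambda|\le\sqrt{2g(\lambda)}+g(\lambda),\qquad\lambda>-1 .
\end{equation}
For $\lambda\le0$ this holds since $g(\lambda)\ge\lambda^2/2$. On $[0,\infty)$, $g$ is increasing and $g(y+y^2/2)\ge y^2/2$, and we take $y=\sqrt{2g(\lambda)}$.

\subsection{Results on log-concave measures}

\begin{lemma}[Chen--Klartag \cite{CK}, Letwin \cite{Le}]\label{lem:stein}
Let $\mu$ be centered and log-concave with covariance $\Sigma\succ0$. For every Lipschitz map $F:\R^n\to\R^n$,
\[
\int\langle x,F(x)\rangle\dint\mu\le\sqrt2\,\|\Sigma\|_{\HS}\Big(\int\|DF\|_{\HS}^2\dint\mu\Big)^{1/2}.
\]
\end{lemma}

Indeed, let $X$ be isotropic, with a smooth log-concave density on a convex body. By \cite[Theorem 2.5]{Le}, its moment-map Stein kernel $\tau$ (see \cite{Fa}) satisfies $\E\tr(\Sigma\tau\Sigma\tau)\le2\tr\Sigma^2$. Since $\Sigma^{1/2}\tau\Sigma^{1/2}$ is a Stein kernel of $\Sigma^{1/2}X$, the Cauchy--Schwarz inequality gives the lemma for this vector and for smooth compactly supported $F$. The general case follows by approximating first $\mu$ and then $F$.

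\begin{lemma}[Klartag--Lehec {\cite[Proposition 5.1]{KL}}, building on Guan \cite{Gu}]\label{lem:guan}
There is an absolute constant $\alpha>0$ with the following property. If $X$ is isotropic, log-concave, and independent of $G$, and $s>0$, then the expected number of eigenvalues of $\Cov(X\,|\,X+\sqrt sG)$ that exceed $3$ is at most $Cne^{-s^\alpha}$.
\end{lemma}

This matrix is the covariance of stochastic localization at time $1/s$. The bound extends from compactly supported to general $X$ by truncation and Fatou's lemma.

For an isotropic log-concave real random variable $\xi$ we have \cite[Lemmas 5.4 and 5.7]{LV}
\begin{equation}\label{eq:LV}
\Pro[\xi\ge0]\ge1/e\qquad\text{and}\qquad\Pro[|\xi|\ge t]\le e^{1-t},\quad t\ge0.
\end{equation}

\begin{lemma}[One-dimensional marginals]\label{lem:marginals}
Let $X$ have an isotropic log-concave law $\mu$.
\begin{itemize}
\item[(a)] For $p\ge1$, $0\le\sigma_\theta(p)\le p+1$. For $q\ge p>1$, $\sigma(p)\le\sigma(q)\le\frac{q-1}{p-1}\sigma(p)$.
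\item[(b)] If $H(\rho|\mu)\le h$, then $|m(\rho)|\le\sigma(1+h+\sqrt{2h})$.
\item[(c)] If $|y|<1$, then $1\le\E e^{\langle y,X\rangle}\le e/(1-|y|)$.
\end{itemize}
\end{lemma}

\begin{proof}
The function $N_\theta(t):=-\log\Pro[\langle X,\theta\rangle\ge t]$ is convex, so its inverse $\sigma_\theta$ is concave and increasing. With \eqref{eq:LV} this gives (a). Part (c) follows from \eqref{eq:LV} and Jensen's inequality. For (b), note that $N_\theta(\langle x,\theta\rangle)$ is standard exponential under $\mu$. By the Gibbs variational principle, its mean $b$ under $\rho$ satisfies $\lambda b\le h-\log(1-\lambda)$ for all $\lambda<1$. The choice $\lambda=1-1/b$ gives $g(b-1)\le h$, so $b\le1+h+\sqrt{2h}$ by \eqref{eq:g}. By Jensen's inequality, $\langle m(\rho),\theta\rangle\le\sigma_\theta(b)$.
\end{proof}

\subsection{Background material from optimal transport}
The facts recalled here can be found in \cite{AGS,BGL}. Talagrand's inequality states that, if $\pi$ has a log-concave density with respect to $\gamma_s$, then
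\begin{equation}\label{eq:T2}
W(\rho,\pi)^2\le2sH(\rho|\pi).
\end{equation}
Let $\mu$ be log-concave and let $(X,X+U)$ be an optimal coupling of $\mu$ and $\nu$. By McCann's displacement convexity, the law $\nu_a$ of $X+aU$, where $0\le a\le1$, satisfies
\begin{equation}\label{eq:McCann}
W(\nu_a,\mu)=aW(\nu,\mu)\qquad\text{and}\qquad H(\nu_a|\mu)\le aH(\nu|\mu).
\end{equation}
The measure $\mu_s:=\mu*\gamma_s$ has a smooth log-concave density $e^{-V_s}$, with
\begin{equation}\label{eq:Hess}
0\preceq\nabla^2V_s(y)=s^{-1}\Id-s^{-2}\Cov(X\,|\,X+\sqrt sG=y)\preceq s^{-1}\Id .
\end{equation}
Let $\Phi_t(y)$ solve the Langevin equation $\textup{d}\Phi_t=-\nabla V_s(\Phi_t)\dint t+\sqrt2\dint B_t$, $\Phi_0=y$, with the same Brownian motion $B$ for all $y$. By \eqref{eq:Hess}, the map $y\mapsto\Phi_t(y)$ is $1$-Lipschitz, and it is of class $C^1$. The associated semigroup $P_t$ is symmetric on $L^2(\mu_s)$, with Dirichlet form $\int|\nabla f|^2\dint\mu_s$. The curve $t\mapsto\rho P_t$ is the Wasserstein gradient flow of $H(\,\cdot\,|\mu_s)$, so the energy identity and the Cauchy--Schwarz inequality give
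\begin{equation}\label{eq:flow}
W(\rho,\rho P_t)^2\le tH(\rho|\mu_s).
\end{equation}

\begin{lemma}[Smoothing loses little distance]\label{lem:smooth}
For $t\ge s>0$ and every $\rho$,
\[
W(\rho,\mu)\le W\big((\rho*\gamma_s)P_t,\mu_s\big)+3\sqrt{tH(\rho|\mu)} .
\]
\end{lemma}

\begin{proof}
Let $\mu^y$ and $\rho^y$ be the probability measures proportional to $e^{-|x-y|^2/(2s)}\mu(\textup{d}x)$ and $e^{-|x-y|^2/(2s)}\rho(\textup{d}x)$. Applying \eqref{eq:T2} in both directions, we get
\[
W(\mu^y,\mu^{y'})^2\le sH(\mu^y|\mu^{y'})+sH(\mu^{y'}|\mu^y)=\langle y-y',m(\mu^y)-m(\mu^{y'})\rangle\le|y-y'|\,W(\mu^y,\mu^{y'}).
\]
Thus $y\mapsto\mu^y$ is $1$-Lipschitz. Put $\rho_s:=\rho*\gamma_s$ and $\bar\rho:=\int\mu^y\rho_s(\textup{d}y)$. Since $\mu=\int\mu^y\mu_s(\textup{d}y)$, it follows that $W(\bar\rho,\mu)\le W(\rho_s,\mu_s)$. Since $\rho=\int\rho^y\rho_s(\textup{d}y)$, \eqref{eq:T2} and the chain rule for entropy give
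\[
W(\rho,\bar\rho)^2\le2s\int H(\rho^y|\mu^y)\,\rho_s(\textup{d}y)\le2sH(\rho|\mu).
\]
Finally, $W(\rho_s,\rho_sP_t)^2\le tH(\rho|\mu)$ by \eqref{eq:flow}. The triangle inequality completes the proof.
\end{proof}

\section{Proof of Theorem \ref{thm:A}}

We condition on a large value of the norm and find, within the conditional law, a piece $\rho$ that is close to a translate of $\mu$. We then estimate its barycenter and its variance against one common entropy budget.

\subsection{Variance under a change of measure}

\begin{prop}[Variance and entropy]\label{prop:variance}
Let $\mu$ be log-concave on $\R^n$ with covariance $\Sigma\preceq K\,\Id$. Let $p>0$, $H:=H(\nu|\mu)\le p$, and $d:=d(\nu,\mu)$. Then
\[
\big|v(\nu)-v(\mu)-d^2\big|\le4\|\Sigma\|_{\HS}\sqrt H+\tfrac12d^2+CKp\,\ell(p).
\]
In particular, if $\mu$ is isotropic, then
\begin{equation}\label{eq:iso}
\tfrac12d^2-C\Delta(p)\le v(\nu)-n\le\tfrac32d^2+C\Delta(p).
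\end{equation}
\end{prop}

\begin{proof}
We translate both measures so that $\mu$ is centered. Convolving both with $\gamma_s$ does not increase $H$, and the other quantities converge as $s\to0$. We may therefore assume that both densities are smooth and positive, and that $\mu=e^{-V}\textup{d}x$ with $\nabla V$ Lipschitz. The Brenier map $T=\id+U$ from $\mu$ to $\nu$ is then a smooth diffeomorphism \cite{CEF}. The matrix $DU$ is symmetric, with eigenvalues $\lambda_i>-1$, and
\begin{equation}\label{eq:expand}
d^2=\int|U-m(\nu)|^2\dint\mu,\qquad v(\nu)-v(\mu)-d^2=2\int\langle x,U\rangle\dint\mu .
\end{equation}

Let $\chi_j\uparrow1$ be smooth compactly supported cut-offs with $\nabla\chi_j\to0$ uniformly. Then $\int\chi_j\tr DU\dint\mu=\int\langle\chi_j\nabla V-\nabla\chi_j,U\rangle\dint\mu$. Since $\tr DU\ge-n$ and $U,\nabla V\in L^2(\mu)$, monotone convergence gives $\int\tr DU\dint\mu=\int\langle\nabla V,U\rangle\dint\mu$. In particular, $DU\in L^1(\mu)$. Put $\Omega:=\sum_ig(\lambda_i)$. By the change of variables formula and the convexity of $V$,
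\[
\log\frac{\textup{d}\nu}{\textup{d}\mu}(T)=V(T)-V-\log\det DT\ge\langle\nabla V,U\rangle-\tr DU+\Omega .
\]
Integrating, we obtain $\int\Omega\dint\mu\le H$.

Let $P_t$ be the Langevin semigroup of $\mu$, acting coordinatewise on maps. Set
\[
t:=\tfrac12C_0K\ell(p),\qquad\phi:=\int_0^tP_\tau\id\dint\tau .
\]
Each $P_\tau\id=\E\Phi_\tau$ is $1$-Lipschitz, so $\|D\phi\|_{\mathrm{op}}\le t$. The generator maps $\phi$ to $P_t\id-\id$. Hence, for $F$ in the domain of the Dirichlet form,
\begin{equation}\label{eq:parts}
\int\langle\id-P_t\id,F\rangle\dint\mu=\int\langle D\phi,DF\rangle_{\HS}\dint\mu .
\end{equation}
Take $F=\phi$. Since $P_{t+\tau}$ is positive semidefinite, $\int\langle P_t\id,\phi\rangle\dint\mu\ge0$. Thus $\int\|D\phi\|_{\HS}^2\dint\mu\le\int\langle x,\phi\rangle\dint\mu$, and Lemma \ref{lem:stein} yields $\int\|D\phi\|_{\HS}^2\dint\mu\le2\|\Sigma\|_{\HS}^2$.

Identity \eqref{eq:parts} also holds for $F=U$, by dominated convergence along $\chi_jU$. Let $b_i$ be the diagonal entries of $D\phi$ in an orthonormal eigenbasis of $DU$. Then $|b_i|\le t$ and $\sum_ib_i^2\le\|D\phi\|_{\HS}^2$. By \eqref{eq:g},
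\[
|\langle D\phi,DU\rangle_{\HS}|\le\sum_i|b_i||\lambda_i|\le\|D\phi\|_{\HS}\sqrt{2\Omega}+t\,\Omega .
\]
It follows that
\[
\Big|\int\langle\id-P_t\id,U\rangle\dint\mu\Big|\le2\|\Sigma\|_{\HS}\sqrt H+tH .
\]
The map $P_t\id$ has mean zero, and by the KLS theorem its norm in $L^2(\mu)$ is at most $e^{-t/(C_0K)}\sqrt{Kn}\le\sqrt{Kp}$. Therefore $|\int\langle P_t\id,U\rangle\dint\mu|\le\sqrt{Kp}\,d\le d^2/4+Kp$. Inserting both bounds into \eqref{eq:expand} proves the proposition.
\end{proof}

\subsection{Extracting an approximate translate}

\begin{prop}[Approximate translates]\label{prop:translate}
Let $\mu$ be isotropic and log-concave, $p>0$, $H(\nu|\mu)\le p$, and $\delta\in(0,1)$. There is a measure $\rho$ with
\[
H(\rho|\nu)\le\delta p\qquad\text{and}\qquad d(\rho,\mu)^2\le C\delta\,W(\nu,\mu)^2+C_\delta\,p\,\ell(p)^\beta,
\]
where $\beta:=6+2/\alpha$.
\end{prop}

\begin{proof}
Write $W:=W(\nu,\mu)$ and fix the parameters
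\[
L:=\ell(\delta^3p),\qquad s:=6+L^{1/\alpha},\qquad t:=sL,\qquad w:=\sqrt{\delta p},\qquad a_0:=\frac{\delta^5}{tL^2}.
\]
Note that $1\le L\le C_\delta\ell(p)$. If $W\le w/a_0$, then $W^2\le C_\delta p\,\ell(p)^\beta$ and we take $\rho=\nu$. Otherwise we put $a:=w/W\le a_0$.

Let $(X,X+U)$ be an optimal coupling of $\mu$ and $\nu$, so that $\|aU\|=w$. Let $X'$ have law $\mu$, let $G,G'$ be standard Gaussian, and let $B$ drive the Langevin flow $\Phi$ of $\mu_s$. We take $(X,U)$, $X'$, $G$, $G'$, and $B$ independent, and define
\[
Y:=\Phi_t(X+\sqrt sG),\qquad Y':=\Phi_t(X'+\sqrt sG),\qquad Z:=aU+\sqrt sG' .
\]
Both $Y$ and $Y'$ have law $\mu_s$, and $Y'$ is independent of $(X,U,Z)$. We show that $Z$ almost determines $U$, and then condition on $Z$.

\smallskip
\emph{Step 1: The flow forgets $X$.} The Jacobian $D_\tau:=D\Phi_\tau(X+\sqrt sG)$ has operator norm at most $1$. It solves $\dot D_\tau=-M_\tau D_\tau$, where $M_\tau$ is $\nabla^2V_s$ evaluated at $\Phi_\tau(X+\sqrt sG)$, a point with law $\mu_s$. Since $s\ge6$, \eqref{eq:Hess} and Lemma \ref{lem:guan} give $M_\tau\succeq(\Id-\Pi_\tau)/(2s)$ for an orthogonal projection $\Pi_\tau$ with $\E\tr\Pi_\tau\le Cne^{-L}$. Consequently,
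\[
\frac{\textup{d}}{\textup{d}\tau}\|D_\tau\|_{\HS}^2=-2\tr(D_\tau^TM_\tau D_\tau)\le-\frac1s\|D_\tau\|_{\HS}^2+\frac1s\tr\Pi_\tau .
\]
Gronwall's lemma yields $\E\|D_t\|_{\HS}^2\le ne^{-t/s}+Cne^{-L}\le C\delta^3p$. We apply the KLS theorem to the coordinates of $x\mapsto\Phi_t(x+\sqrt sG)$, with $G$ and $B$ fixed, and obtain
\begin{equation}\label{eq:forget}
\|Y-Y'\|^2\le2C_0\,\E\|D_t\|_{\HS}^2\le C\delta^2w^2 .
\end{equation}

\emph{Step 2: The flow preserves the displacement.} Put
\[
U_\tau:=\Phi_\tau(X+aU+\sqrt sG)-\Phi_\tau(X+\sqrt sG),
\]
so that $U_0=aU$. The law of $Y+U_t$ is $(\nu_a*\gamma_s)P_t$. By Lemma \ref{lem:smooth}, \eqref{eq:McCann}, and $a\le a_0$,
\begin{equation}\label{eq:far}
\|U_t\|\ge W\big((\nu_a*\gamma_s)P_t,\mu_s\big)\ge w-3\sqrt{tap}\ge(1-3\delta^2/L)\,w .
\end{equation}
Moreover, $\dot U_\tau=-\overline M_\tau U_\tau$, where $\overline M_\tau$ is an average of $\nabla^2V_s$ over a segment. Since $0\preceq\overline M_\tau\preceq s^{-1}\Id$,
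\[
|\dot U_\tau|^2\le\frac1s\langle\overline M_\tau U_\tau,U_\tau\rangle=-\frac1{2s}\frac{\textup{d}}{\textup{d}\tau}|U_\tau|^2 .
\]
The Cauchy--Schwarz inequality and \eqref{eq:far} now give
\begin{equation}\label{eq:keep}
\|U_t-aU\|^2\le\frac t{2s}\big(w^2-\|U_t\|^2\big)\le Lw\big(w-\|U_t\|\big)\le3\delta^2w^2 .
\end{equation}

\emph{Step 3: $Z$ almost determines $U$.} Let $\pi$ be the law of $aU$. By independence, $Y'+aU$ has law $\pi*\mu_s$. By \eqref{eq:forget} and \eqref{eq:keep}, $\|(Y'+aU)-(Y+U_t)\|\le C\delta w$. Convolution with $\mu$ does not increase Wasserstein distances, so \eqref{eq:far} implies
\[
W(\pi*\gamma_s,\gamma_s)\ge W(\pi*\mu_s,\mu_s)\ge(1-C\delta)w .
\]
The law $\pi*\gamma_s$ of $Z$ has density $f(z)=\E\exp(\langle z,aU\rangle/s-|aU|^2/(2s))$ with respect to $\gamma_s$, and $s\nabla\log f(Z)=\E[aU|Z]$. By \eqref{eq:T2} and the Gaussian logarithmic Sobolev inequality,
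\[
W(\pi*\gamma_s,\gamma_s)^2\le2sH(\pi*\gamma_s|\gamma_s)\le s^2\,\E|\nabla\log f(Z)|^2=\|\E[aU|Z]\|^2 .
\]
Thus $\|\E[U|Z]\|\ge(1-C\delta)W$. Since $\|U\|=W$, orthogonality gives
\begin{equation}\label{eq:decode}
\|U-\E[U|Z]\|^2\le C\delta W^2 .
\end{equation}

\emph{Step 4: Conditioning on $Z$.} Let $\mu^{(z)}$ and $\nu^{(z)}$ be the conditional laws of $X$ and $X+U$ given $Z=z$. Both $\E H(\mu^{(Z)}|\mu)$ and $\E H(\nu^{(Z)}|\nu)$ are at most the mutual information between $(X,U)$ and $Z$. This information is at most $\|aU\|^2/(2s)\le\delta p/12$.

Given $Z=z$, the vector $Y$ has law $(\mu^{(z)}*\gamma_s)P_t$, while $Y'$ has law $\mu_s$. Hence, by Lemma \ref{lem:smooth} and \eqref{eq:forget},
\[
\E W(\mu^{(Z)},\mu)^2\le2\|Y-Y'\|^2+18t\,\E H(\mu^{(Z)}|\mu)\le Ctp .
\]
The conditional coupling $(X,X+U)$ and \eqref{eq:decode} show that $\E\,d(\nu^{(Z)},\mu^{(Z)})^2\le C\delta W^2$. Therefore
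\[
\E\,d(\nu^{(Z)},\mu)^2\le C\delta W^2+Ctp,
\]
and $t\le C_\delta\ell(p)^\beta$. By Markov's inequality there is a $z$ for which $H(\nu^{(z)}|\nu)$ and $d(\nu^{(z)},\mu)^2$ are both at most three times their means. We take $\rho:=\nu^{(z)}$.
\end{proof}

\begin{lemma}[A piece of the tail]\label{lem:piece}
Let $\mu$ be isotropic and log-concave, $p\ge2$, $\delta\in(0,1)$, and suppose that $u:=R(p)^2-n>0$. There are an integer $j\ge0$ and a measure $\rho$ such that, with $q:=p+1+j$,
\[
H(\rho|\mu)\le(1+\delta)q,\qquad2^ju\le|m(\rho)|^2+v(\rho)-n,\qquad d(\rho,\mu)^2\le C\delta\big(2^ju+\Delta(q)\big)+C_\delta q .
\]
Moreover, $q^2\le2^j(p+1)^2$.
\end{lemma}

\begin{proof}
The shells $A_j:=\{2^ju\le|x|^2-n<2^{j+1}u\}$, $j\ge0$, have total mass $e^{-p}$. Hence $\mu(A_j)\ge2^{-j-1}e^{-p}\ge e^{-q}$ for some $j$. The measure $\nu:=\mu(\,\cdot\,|A_j)$ has $H(\nu|\mu)\le q$. By \eqref{eq:iso},
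\[
W(\nu,\mu)^2\le2\big(|m(\nu)|^2+v(\nu)-n\big)+C\Delta(q)\le2^{j+2}u+C\Delta(q).
\]
Let $\rho$ be given by Proposition \ref{prop:translate}, applied with $q$ in place of $p$. It is concentrated on $A_j$, and $H(\rho|\mu)=H(\rho|\nu)-\log\mu(A_j)$. This gives the first two bounds, and the third follows with \eqref{eq:log}. Finally, $(q/(p+1))^2\le e^{2j/3}\le2^j$.
\end{proof}

\subsection{Exponential tilts}
To separate the entropy spent on translation from that spent on stretching, we change the reference measure.

\begin{lemma}[Tilts stay close]\label{lem:tilt}
Let $\mu$ be isotropic and log-concave, $\delta\in(0,1)$, and $|y|\le1-\delta$. The log-concave measure $\widetilde\mu$ proportional to $e^{\langle y,x\rangle}\mu(\textup{d}x)$ satisfies
\[
\|\Cov(\widetilde\mu)-\Id\|_{\HS}\le C_\delta,\qquad v(\widetilde\mu)\le n+C_\delta\sqrt n,\qquad d(\widetilde\mu,\mu)^2\le C_\delta\sqrt n .
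\]
\end{lemma}

\begin{proof}
By Lemma \ref{lem:marginals}(c), $\int(\textup{d}\widetilde\mu/\textup{d}\mu)^{1+\delta}\dint\mu\le e/\delta^2$. On polynomials of degree at most $2$, the norm of $L^{1+1/\delta}(\mu)$ is at most $C_\delta$ times that of $L^2(\mu)$ \cite[Theorem 7]{CW}. For such a polynomial $P$, H\"older's inequality therefore gives
\[
\Big|\int P\dint\widetilde\mu-\int P\dint\mu\Big|\le C_\delta\sqrt{\Var_\mu P}.
\]
Linear $P$ yield $|m(\widetilde\mu)|\le C_\delta$. For $P=\langle Ax,x\rangle$ with $A$ symmetric, the KLS theorem gives $\Var_\mu P\le4C_0\|A\|_{\HS}^2$, so that $\|\int x\otimes x\dint\widetilde\mu-\Id\|_{\HS}\le C_\delta$. This proves the first bound, which implies the second. Since $H(\widetilde\mu|\mu)\le\langle y,m(\widetilde\mu)\rangle\le C_\delta$, the third follows from \eqref{eq:iso}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:A}(a)}
Define
\[
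F(p):=\max_{0\le r\le p}\big\{r^2+4\sqrt{n(p-r)}\big\}\ge\max\{p^2,4\sqrt{pn}\}.
\]
Rescaling $r$ shows that $F(\lambda p)\le\max\{\lambda^2,\sqrt\lambda\}F(p)$ for $\lambda>0$. We claim that for each $\eps>0$ there is a $p_\eps$, independent of $n$ and of the law $\mu$ of $X$, such that
\begin{equation}\label{eq:claim}
R(p)^2-n\le(1+\eps)F(p),\qquad p\ge p_\eps .
\end{equation}

Let $\delta>0$ be small, and let $p$ be large in terms of $\delta$ only. We may assume that $u:=R(p)^2-n>0$, and we take $j,q,\rho$ from Lemma \ref{lem:piece}. Choose $y$ with $|y|=1-\delta$ and $\langle y,m(\rho)\rangle=(1-\delta)|m(\rho)|=:r$. Let $\widetilde\mu$ be the corresponding tilt and put $h:=(1+2\delta)q$. By Lemma \ref{lem:marginals}(c),
\[
0\le H(\rho|\widetilde\mu)=H(\rho|\mu)-r+\log\E e^{\langle y,X\rangle}\le(1+\delta)q-r+\log(e/\delta)\le h-r .
\]
We apply Proposition \ref{prop:variance} with reference measure $\widetilde\mu$. By Lemma \ref{lem:tilt}, and then by Lemma \ref{lem:piece} and \eqref{eq:log},
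\begin{align*}
v(\rho)-n&\le4(\sqrt n+C_\delta)\sqrt{h-r}+3d(\rho,\mu)^2+C_\delta\sqrt n+C_\delta h\,\ell(h)\\
&\le4\sqrt{n(h-r)}+C\delta\big(2^ju+\Delta(q)\big)+C_\delta(q+\sqrt n).
\end{align*}
Adding $|m(\rho)|^2=(1-\delta)^{-2}r^2$ and using $0\le r\le h$, we find
\[
(1-C\delta)2^ju\le(1-\delta)^{-2}F(h)+C\delta\Delta(q)+C_\delta(q+\sqrt n).
\]
Here $F(h)\le(1+2\delta)^2F(q)$, $\Delta(q)\le2F(q)$, and $q+\sqrt n\le2F(q)/\sqrt q$. For large $p$ the right-hand side is thus at most $(1+C\delta)F(q)$. Since $F(q)\le(q/p)^2F(p)\le2^j(1+1/p)^2F(p)$, dividing by $2^j$ proves \eqref{eq:claim}.

Now let $u\ge0$ be arbitrary. If $0\le r\le J_n(u)$, then $r\le\sqrt u$, and hence $J_n(u)-r\le(u-r^2)^2/(16n)$. This shows that $F(J_n(u))\le u$. Put $p:=(1+\eps)^{-2}J_n(u)$. If $p\ge p_\eps$, then \eqref{eq:claim} gives $R(p)^2-n\le F(J_n(u))\le u$, so that $\Pro[|X|^2\ge n+u]\le e^{-p}$. In all cases this probability is at most $e^{p_\eps-p}$. As $\eps$ is arbitrary, (a) follows.\hfill$\Box$

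\subsection{Proof of Theorem \ref{thm:A}(b)}
Write $u=u_n$ and $J=J_n(u)$. We have $J\ge\min\{\sqrt{u/2},u^2/(64n)\}\to\infty$, so by (a) only the lower bound is needed. Let $r$ attain the minimum defining $J$ and put $z:=u-r^2$. Then $z^2/(16n)\le\sqrt u-r\le\sqrt z$, so $z\le(16n)^{2/3}$. The number $z':=\max\{z,\sqrt n\min\{J,n\}^{1/4}\}$ satisfies $z'/\sqrt n\to\infty$, $z'=o(n)$, and $z'^2/n\le z^2/n+o(J)$. By independence,
\[
\Pro[|X|^2\ge n+u]\ge\Pro[E_1\ge r+2]\;\Pro[S\ge z'],\qquad S:=\sum_{i=2}^n\big((E_i-1)^2-1\big).
\]
The summands of $S$ are centered with variance $8$. Fix $M>0$ and split them into $N:=\lfloor z'^2/(M^2n)\rfloor$ blocks whose sizes differ by at most one. Both $N$ and the block sizes tend to infinity. By the central limit theorem, each block sum exceeds $z'/N$ with probability tending to $\Pro[\sqrt8\,G_1\ge M]$, where $G_1$ is standard normal. Multiplying over the blocks and then letting $M\to\infty$, we get $\log\Pro[S\ge z']\ge-(1+o(1))z'^2/(16n)$. Together with $\Pro[E_1\ge r+2]=e^{-r-2}$, this proves (b).\hfill$\Box$

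\section{Proof of Theorem \ref{thm:B}}

\subsection{The lower bound}
Let $\mu$ be the law of $X$ and choose $\theta$ with $\sigma_\theta(p-1)=\sigma(p-1)\ge0$. The set
\[
A:=\{x:\langle x,\theta\rangle\ge\sigma(p-1),\ |x|\le R(p)\}
\]
has measure at least $e^{1-p}-e^{-p}\ge e^{-p}$. Applying \eqref{eq:iso} to $\nu:=\mu(\,\cdot\,|A)$, we obtain
\[
R(p)^2\ge|m(\nu)|^2+v(\nu)\ge\sigma(p-1)^2+n-C\Delta(p).
\]
It remains to check that $\sigma(p)^2-\sigma(p-1)^2\le Cp$. By Lemma \ref{lem:marginals}(a), this difference is at most $16$ if $p\le3$, and at most $2\sigma(p)^2/(p-1)\le Cp$ if $p\ge3$.

\subsection{The upper bound}
Let $\delta>0$ be small. We may assume that $u:=R(p)^2-n>0$, and we take $j,q,\rho$ from Lemma \ref{lem:piece}. Together with \eqref{eq:iso}, that lemma gives
\[
(1-C\delta)2^ju\le|m(\rho)|^2+C_\delta\Delta(q).
\]
Put $h:=(1+\delta)q$. If $p$ exceeds a threshold $p_\delta$, then Lemma \ref{lem:marginals} yields
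\[
|m(\rho)|\le\frac{h+\sqrt{2h}}{p-1}\,\sigma(p)\le(1+2\delta)\frac q{p+1}\,\sigma(p)\le(1+2\delta)2^{j/2}\sigma(p).
\]
Also, $\Delta(q)\le(q/p)\Delta(p)\le2^{j+1}\Delta(p)$. Dividing by $2^j$ and choosing $\delta$ in terms of $\eps$ proves the upper bound for $p\ge p_\delta$. For $2\le p<p_\delta$, the case just proved and $\sigma(p_\delta)\le p_\delta+1$ give $R(p)^2-n\le R(p_\delta)^2-n\le C_\delta\sqrt n$.\hfill$\Box$

\section{Proof of Theorem \ref{thm:C}}

\subsection{The two tails}
Let $0<x<1$ and suppose that $\Pro[X_n\le x]=e^{-p}>0$. Applying \eqref{eq:iso} in dimension $k_n$ to the law of $\xi_n$ given $X_n\le x$, we get $(1-x^2)k_n\le C(\sqrt{pk_n}+p)$. Thus $p\ge c(1-x^2)^2k_n$, as is also known from \cite{BM}. It follows that
\begin{equation}\label{eq:lower}
s_n^{-1}\log\Pro[X_n\le x]\to-\infty,\qquad x<1 .
\end{equation}

For the upper tail, put $\varphi_n(r):=-s_n^{-1}\log\Pro[X_n\ge\sqrt{1+r^2}]$. Fix $b>0$ and let $p:=bs_n$. In terms of the quantiles of $\xi_n$,
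\[
\varphi_n(r)\le b\iff R(p)^2-k_n\ge r^2k_n,\qquad\qquad\psi_n(r)\le b\iff\sigma(p)\ge r\sqrt{k_n}.
\]
Let $0<r<r'$. Since $\sqrt{pk_n}+p=o(k_n)$, Theorem \ref{thm:B} shows that, for large $n$, $\psi_n(r')\le b$ implies $\varphi_n(r)\le b$, and $\varphi_n(r')\le b$ implies $\psi_n(r)\le b$. Hence, for every profile $\psi$,
\begin{equation}\label{eq:equiv}
\psi_n\Rightarrow\psi\qquad\text{if and only if}\qquad\varphi_n\Rightarrow\psi .
\end{equation}

\subsection{Proof of parts (a) and (b)}
Suppose that $\psi_n\Rightarrow\psi$, so that $\varphi_n\Rightarrow\psi$. The function $\rate_\psi$ has compact level sets. By left-continuity, $\liminf_n\varphi_n(r)\ge\psi(r)$ for all $r$. Together with \eqref{eq:lower}, this gives the upper bound for closed sets.

For the lower bound it suffices to consider neighborhoods of a point $x$ with $\rate_\psi(x)<\infty$. The case $x=1$ is clear, because $\Var[X_n^2]\le C/k_n$. If $x>1$, choose $x_1=\sqrt{1+r_1^2}\in(1,x)$ close to $x$, with $\psi$ continuous at $r_1$. Then $s_n^{-1}\log\Pro[X_n\ge x_1]\to-\psi(r_1)\ge-\rate_\psi(x)$. Since $\psi$ tends to infinity, there is an $M>x$ with $\Pro[X_n\ge M]=o(\Pro[X_n\ge x_1])$.

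The distribution function $F_n$ of $X_n$ is log-concave, because $\xi_n$ is log-concave. Thus $F_n'/F_n$ is non-increasing. Moreover, $F_n(x_1)\ge1-x_1^{-2}$ by Markov's inequality. Therefore $F_n'(y)\ge(1-x_1^{-2})F_n'(y')$ for almost all $x_1\le y\le y'$, which gives
\[
\Pro[x_1\le X_n\le x]\ge(1-x_1^{-2})\frac{x-x_1}{M-x_1}\,\Pro[x_1\le X_n\le M].
\]
This proves the lower bound, and so the LDP holds with rate function $\rate_\psi$.

Conversely, suppose that an LDP holds with rate function $\rate$. By \eqref{eq:lower}, $\rate=+\infty$ on $(-\infty,1)$. Since $\inf\rate=0$ and the level sets are compact, $\psi(r):=\inf\{\rate(x):x\ge\sqrt{1+r^2}\}$ is a profile. The LDP gives $\psi(r)\le\liminf_n\varphi_n(r)\le\limsup_n\varphi_n(r)\le\psi(r+)$. Hence $\psi_n\Rightarrow\psi$ by \eqref{eq:equiv}, and $\rate=\rate_\psi$ by the uniqueness of rate functions. This proves (a).

The functions $N_\theta$ from the proof of Lemma \ref{lem:marginals} are convex, with $N_\theta(0)\le1$ and $N_\theta(t)\ge t-1$ by \eqref{eq:LV}. Thus, for $0<\lambda<1$,
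\[
\psi_n(\lambda r)\le\lambda\psi_n(r)+\frac1{s_n}\qquad\text{and}\qquad\psi_n(r)\ge\frac{r\sqrt{k_n}-1}{s_n}.
\]
Passing to the limit at continuity points and using left-continuity proves (b).

\subsection{Proof of part (c)}
Let $\zeta_n$ have density proportional to $e^{-V_n}$ on $[0,\infty)$, where
\[
V_n(y):=\max\Big\{y,\ s_n\psi\big((y-k_n^{1/4})_+/\sqrt{k_n}\,\big)\Big\}.
\]
This function is convex and at least $y$, and it equals $y$ on $[0,k_n^{1/4}]$. By dominated convergence, the normalizing constant, the mean, and the variance of $\zeta_n$ all tend to $1$. Since $\psi(r)\ge\kappa r$, the functions $r\mapsto V_n(r\sqrt{k_n})/s_n$ converge to $\psi$ at its continuity points. Since $V_n$ has slope at least $1$,
\[
e^{-V_n(y+1)}\le\int_y^\infty e^{-V_n(t)}\dint t\le e^{-V_n(y)} .
\]
The standardized variable $\eta_n:=(\zeta_n-\E\zeta_n)/\sqrt{\Var\,\zeta_n}$ therefore satisfies $-s_n^{-1}\log\Pro[\eta_n\ge r\sqrt{k_n}]\to\psi(r)$ at each continuity point $r>0$. Also, $\eta_n\ge-2$ for large $n$.

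Put $\xi_n:=(\eta_n,G_2,\ldots,G_{k_n})$, where the coordinates are independent and the $G_i$ are standard normal. This vector is isotropic and log-concave. For each $\eps>0$, the probability that $k_n^{-1}\sum_iG_i^2$ differs from $1$ by more than $\eps$ decays exponentially in $k_n$, and $s_n=o(k_n)$. Hence $\varphi_n\Rightarrow\psi$, and \eqref{eq:equiv} and (a) complete the proof.\hfill$\Box$

\end{document}
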